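\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the structure theorem for\\ $\z$-standard Sasaki solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti, Rossi and Segnan Dalmasso showed that $\z$-standard pseudo-Riemannian Sasaki Lie algebras correspond to nilpotent pseudo-K\"ahler Lie algebras with a complex-linear derivation that solves a quadratic equation. We prove both directions of this correspondence at once, using only the Jacobi identity and the two equations that define a Sasaki structure.

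We then recover their classification in dimension $5$, and in dimension $7$ for abelian K\"ahler reduction. The continuous parameter in the seven-dimensional list turns out to be unnecessary.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C50, 53D20, 22E25}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
A Sasaki structure is a contact metric structure that satisfies an integrability condition, called normality. The notion goes back to~\cite{SH} for definite metrics and to~\cite{Tak} for arbitrary signature. For left-invariant structures on a Lie group, the contact and normality conditions are both linear equations in the Lie bracket. If the Reeb vector $\xi$ is central, they say that the Lie algebra is a central extension of a K\"ahler Lie algebra (see~\cite{AFV}).

In their search for indefinite Einstein-Sasaki solvmanifolds, Conti, Rossi and Segnan Dalmasso~\cite{CRS} singled out the \emph{$\z$-standard} Sasaki Lie algebras. These are orthogonal semidirect products $\tilde\g=\g\rtimes\Span{e_0}$ in which $\g$ is nilpotent and $b=-\phi e_0$ is central in $\g$. Their main result \cite[Corollary~4.4 and Proposition~5.1]{CRS} is that giving such a Lie algebra amounts to giving a nilpotent pseudo-K\"ahler Lie algebra $\check\g$, a sign $\tau$, a real number $h$, and a complex-linear derivation of $\check\g$ whose symmetric and skew-symmetric parts $S$ and $A$ satisfy
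\begin{equation}\label{eqn:quadratic}
[S,A]=hS-2S^2.
\end{equation}
From this they deduce a classification in dimension $5$, and in dimension $7$ when $\check\g$ is abelian \cite[Theorems~5.7 and~5.8]{CRS}. The correspondence is also the basis of their construction of Einstein metrics in~\cite{CRS2}, where it is quoted from~\cite{CRS}.

The proof in~\cite{CRS}, which is the only one we know of, goes through the Levi-Civita connection. It translates the equation $\nabla_X\Phi=\eta\wedge X^\flat$ into a system of conditions on $\g$, specializes the system to central $b$, and carries it through two quotients. The converse is a separate verification.

In this paper we use no connection. The contact condition forces $\phi$ to map the center of $\g$ into the line spanned by $e_0$. Applied to $b$ and to $[e_0,b]$, this shows that $\xi$ lies in $\g$ and is central there. One component of the normality condition then fixes the shape of the bracket (Lemma~\ref{lemma:shape}). For a bracket of this shape, equation~\eqref{eqn:quadratic} is part of the Jacobi identity, and a single computation gives both directions of the correspondence (Theorem~\ref{thm:main}). In particular, we bypass the criterion of \cite[Proposition~3.3]{CRS}, which also covers noncentral $b$ and which we do not reprove.

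For the classification (Theorems~\ref{thm:5} and~\ref{thm:7}), a trace argument gives the eigenvalues of $S$ in every dimension. The nondiagonalizable case in dimension $7$ then comes down to one commutator of $2\times2$ matrices, written in a null basis. This also shows that each of the three one-parameter families in \cite[Table~1]{CRS} is a single isometry class, once the signs are fixed.

The proofs are self-contained, but the techniques have precedents. Splitting off a one-dimensional ideal together with its image under the complex structure is classical for normal $j$-algebras~\cite{PS}. Our use of the Jacobi identity is that of symplectic and K\"ahler double extensions~\cite{MR,DM}. The closest argument is due to Bachaou, Bajo and Louzari \cite[Section~3]{BBL}, who use the Nijenhuis tensor as we do to reduce a pseudo-K\"ahler Lie algebra along a central line. Once $\xi$ is known to be central, their result applies to $\tilde\g/\Span{\xi}$ in the case $h=0$. Normality of double extensions of Riemannian Sasaki Lie algebras is computed directly in \cite[Theorem~3.1]{RSS}. Lemma~\ref{lemma:isometry} is a case of the isometry criterion of Azencott and Wilson~\cite{AW}, as adapted in~\cite{CRS,CRS2}, and the trace argument is the usual proof of Jacobson's lemma~\cite{Jac}.

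\section{Sasaki Lie algebras}
In this section we write the Sasaki condition in terms of the bracket, and describe the isometries needed for the classification.

Metrics are nondegenerate of any signature, and $f^*$ is the adjoint of an endomorphism $f$. On $1$-forms we have $d\alpha(X,Y)=-\alpha([X,Y])$. Endomorphisms act on $2$-forms by
\[(f\sigma)(X,Y)=-\sigma(fX,Y)-\sigma(X,fY).\]
A derivation $f$ maps closed forms to closed forms, since the maps $e^{tf}$ are automorphisms.

\begin{definition}
An \emph{almost contact metric structure} $(\phi,\xi,\eta,g)$ on a Lie algebra $\tilde\g$ consists of a metric $g$, a vector $\xi$ with $g(\xi,\xi)=1$, the form $\eta=\xi^\flat$, and a skew-symmetric endomorphism $\phi$ with $\phi\xi=0$ and $\phi^2=-I+\eta\otimes\xi$. It is \emph{Sasaki} if for all $X,Y\in\tilde\g$
\begin{gather}
\eta([X,Y])=2g(\phi X,Y),\label{eqn:contact}\\
N(X,Y):=[\phi X,\phi Y]-[X,Y]-\phi[\phi X,Y]-\phi[X,\phi Y]=0.\label{eqn:normal}
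\end{gather}
\end{definition}
These are the usual conditions $d\eta=2\Phi$, where $\Phi=g(\cdot,\phi\cdot)$, and $N_\phi+d\eta\otimes\xi=0$. Note that $\ker\phi=\Span{\xi}$. We always assume $\dim\tilde\g\geq3$, so that $\phi\neq0$.

Similarly, let $J$ be a skew-symmetric endomorphism of a metric Lie algebra with $J^2=-I$. The Lie algebra is \emph{pseudo-K\"ahler} if $\omega=g(\cdot,J\cdot)$ is closed and $N_J=0$, where $N_J$ is defined as in~\eqref{eqn:normal} with $J$ in place of $\phi$.

For $r>0$, the \emph{$\mathcal D$-homothety} of ratio $r$ replaces a Sasaki structure with
\[\bigl(\phi,\ r^{-1}\xi,\ r\eta,\ rg+(r^2-r)\eta\otimes\eta\bigr),\]
which again satisfies~\eqref{eqn:contact} and~\eqref{eqn:normal}. We call two Sasaki Lie algebras \emph{isometric} if some diffeomorphism between their simply connected Lie groups identifies the left-invariant Sasaki structures, and in particular the metrics.

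\begin{lemma}\label{lemma:isometry}
Let $(\phi,\xi,\eta,g)$ be a Sasaki structure on $\g\rtimes_D\Span{e_0}$, where $D=\ad e_0|_\g$. Let $K$ be a derivation of $\g$ commuting with $D$, and set $Ke_0=0$. If $K^*=-K$, $[K,\phi]=0$ and $K\xi=0$, then the same tensors define an isometric Sasaki structure on $\g\rtimes_{D-K}\Span{e_0}$.
\end{lemma}
\begin{proof}
Let $G$ be the simply connected group of $\g$, with left Maurer-Cartan form $\theta$. Identify the groups of both semidirect products with $G\times\R$ by $(p,t)\mapsto p\exp te_0$. Their Maurer-Cartan forms are
\[\Theta=e^{-tD}\theta+dt\otimes e_0,\qquad e^{-t(D-K)}\theta+dt\otimes e_0=e^{tK}\Theta.\]
As $e^{tK}$ preserves $\phi$, $\xi$, $\eta$ and $g$, the two left-invariant structures on $G\times\R$ are equal.
\end{proof}

\section{$\z$-Standard Sasaki structures}
In this section we determine the shape of the bracket of a $\z$-standard Sasaki Lie algebra.

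\begin{definition}[\cite{CRS}]
A Sasaki Lie algebra is \emph{$\z$-standard} if it has an orthogonal decomposition $\tilde\g=\g\rtimes_D\Span{e_0}$ such that $\g$ is nilpotent, $g(e_0,e_0)=\tau=\pm1$, and $b=-\phi e_0$ belongs to the center $\z(\g)$.
\end{definition}

\begin{lemma}\label{lemma:shape}
A $\z$-standard Sasaki Lie algebra has an orthogonal decomposition
\begin{equation}\label{eqn:tensors}
\begin{gathered}
\tilde\g=\check\g\oplus\Span{b}\oplus\Span{\xi}\oplus\Span{e_0},\qquad g(b,b)=g(e_0,e_0)=\tau,\quad g(\xi,\xi)=1,\\
\phi|_{\check\g}=J,\qquad \phi b=e_0,\qquad \phi e_0=-b,\qquad \phi\xi=0,
\end{gathered}
\end{equation}
where $J$ is a skew-symmetric endomorphism of $\check\g$ with $J^2=-I$. Writing $\omega=g(\cdot,J\cdot)$, we have for $x,y\in\check\g$
\begin{equation}\label{eqn:bracket}
\begin{gathered}
{[x,y]}=[x,y]_{\check\g}-\tau\sigma(x,y)b-2\omega(x,y)\xi,\qquad [b,x]=[\xi,x]=[b,\xi]=0,\\
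[e_0,x]=\check Dx,\qquad [e_0,b]=hb-2\tau\xi,\qquad [e_0,\xi]=0.
\end{gathered}
\end{equation}
Here $[\,,]_{\check\g}$ takes values in $\check\g$, $\sigma$ is a $2$-form on $\check\g$, $h\in\R$, and $\check D$ is an endomorphism of $\check\g$ commuting with $J$.
\end{lemma}
\begin{proof}
Taking $Y\in\g$ in~\eqref{eqn:contact}, first with $X\in\z(\g)$ and then with $X=e_0$, we get
\begin{equation}\label{eqn:key}
\phi(\z(\g))\subset\g^\perp=\Span{e_0},\qquad \eta(DY)=-2g(b,Y).
\end{equation}
In particular, $\phi b=e_0-\eta(e_0)\xi$ is a multiple of $e_0$. But $\xi$ is not a multiple of $e_0$: otherwise $\eta$ would vanish on $\g\supset[\tilde\g,\tilde\g]$, and~\eqref{eqn:contact} would give $\phi=0$. Hence $\eta(e_0)=0$, so $\xi\in\g$ and $\phi b=e_0$. Since $\phi$ is skew-symmetric, \eqref{eqn:tensors} holds with $\check\g=\Span{b,\xi,e_0}^\perp$.

Derivations preserve the center, so $Db\in\z(\g)$ and $\phi Db=he_0=\phi(hb)$ for some $h$. As $\eta(Db)=-2\tau$, this means $Db=hb-2\tau\xi$. It follows that $\xi\in\z(\g)$.

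If $x=\xi$ or $x\in\check\g$, both $x$ and $\phi x$ lie in $\g$ and so commute with $b$. Thus $N(b,x)=0$ reads
\[D\phi x=\phi Dx.\]
Moreover $\eta(Dx)=0$ by~\eqref{eqn:key}. For $x=\xi$, these two equations give $D\xi=0$. For $x\in\check\g$, we also have $g(Dx,b)=g(\phi Dx,e_0)=g(D\phi x,e_0)=0$. So $D$ preserves $\check\g$, and its restriction $\check D$ commutes with $J$. Finally, the component of $[x,y]$ along $\xi$ is given by~\eqref{eqn:contact}, and the other components define $[\,,]_{\check\g}$ and $\sigma$.
\end{proof}

The geometric description of this class in \cite[Lemma~4.1]{CRS} also follows. Let $\tilde G$ be the simply connected group of a Sasaki Lie algebra $\tilde\g$. The left action of $\{\exp tX\}$ has moment map $\mu(p)=\eta(\Ad(p^{-1})X)$.

\begin{proposition}\label{prop:moment}
$\tilde\g$ is $\z$-standard if and only if, for some $X$ with $g(X,X)\neq0$, the set $\mu^{-1}(0)$ is a normal nilpotent subgroup centralizing $\{\exp tX\}$. In that case one can take $X=b$, and then $\mu^{-1}(0)$ is the connected subgroup $G$ with Lie algebra $\g$.
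\end{proposition}
\begin{proof}
Let $\tilde\g$ be $\z$-standard and $X=b$. For $p\in G$ we have $\mu(p\exp te_0)=\eta(e^{-tD}b)$. This function of $t$ vanishes at $0$ and has derivative $2g(b,e^{-tD}b)=2\tau e^{-ht}\neq0$, so $\mu^{-1}(0)=G$.

Conversely, rescale $X$ so that $g(X,X)=\pm1$. Since $\mu$ vanishes at the identity, $\eta(X)=0$; hence $e_0=\phi X$ satisfies $g(e_0,e_0)=\pm1$ and $X=-\phi e_0$. At the identity, $d\mu(Y)=\eta([X,Y])=2g(e_0,Y)$. So the closed subgroup $\mu^{-1}(0)$ has Lie algebra $e_0^\perp$, which is therefore a nilpotent ideal with $X$ in its center.
\end{proof}

\section{Reduction and construction of $\z$-standard Sasaki structures}
In this section we prove the correspondence, by deciding when~\eqref{eqn:tensors} and~\eqref{eqn:bracket} define a Sasaki Lie algebra. From now on we write
\[S=\tfrac12(\check D+\check D^*),\qquad A=\tfrac12(\check D-\check D^*);\]
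both commute with $J$ if $\check D$ does. A symmetric endomorphism $T$ of $\check\g$ commuting with $J$ determines a $J$-invariant $2$-form $\omega_T=\omega(T\cdot,\cdot)$, which vanishes only if $T=0$. If $f$ commutes with $J$, then $\omega(\cdot,f\cdot)=\omega(f^*\cdot,\cdot)$, and therefore
\begin{equation}\label{eqn:action}
f\omega_T=-\omega_{Tf+f^*T}.
\end{equation}
In particular $\check D\omega=-2\omega_S$.

\begin{theorem}\label{thm:main}
Let $(\check\g,J,\omega)$ be a nilpotent pseudo-K\"ahler Lie algebra, $\tau=\pm1$ and $h\in\R$. Let $\check D$ be a derivation of $\check\g$ such that
\[[\check D,J]=0,\qquad [S,A]=hS-2S^2.\]
Then~\eqref{eqn:tensors} and~\eqref{eqn:bracket}, with $\sigma=\check D\omega$, define a $\z$-standard Sasaki Lie algebra. Every $\z$-standard Sasaki Lie algebra, with its given decomposition, is of this form.
\end{theorem}
\begin{proof}
Take a vector space $\check\g$ with a metric and arbitrary $J$, $[\,,]_{\check\g}$, $\sigma$, $\check D$, $h$, $\tau$ as in Lemma~\ref{lemma:shape}, with $[\,,]_{\check\g}$ only assumed bilinear and skew-symmetric. Define $\tilde\g$ by~\eqref{eqn:tensors} and~\eqref{eqn:bracket}, and set $\g=e_0^\perp$, $D=[e_0,\cdot\,]|_\g$. By the lemma, it suffices to show that $\tilde\g$ is a Sasaki Lie algebra with $\g$ nilpotent exactly under the stated conditions.

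\emph{The Jacobi identity.} It holds on $\g$ if and only if $\check\g$ is a Lie algebra on which $\omega$ and $\sigma$ are closed. It then holds on $\tilde\g$ if and only if $D$ is a derivation of $\g$. Since $D$ preserves $\Span{b,\xi}\subset\z(\g)$, this only needs to be tested on $x,y\in\check\g$, where
\begin{multline*}
D[x,y]-[Dx,y]-[x,Dy]=\check D[x,y]_{\check\g}-[\check Dx,y]_{\check\g}-[x,\check Dy]_{\check\g}\\
+2(\sigma-\check D\omega)(x,y)\,\xi-\tau(h\sigma+\check D\sigma)(x,y)\,b.
\end{multline*}
The component in $\check\g$ vanishes precisely when $\check D$ is a derivation. The component along $\xi$ vanishes precisely when $\sigma=\check D\omega=-2\omega_S$; closedness of $\sigma$ then follows from that of $\omega$. For this $\sigma$, by~\eqref{eqn:action}, the component along $b$ vanishes precisely when
\[hS=S\check D+\check D^*S=2S^2+[S,A].\]
Assume from now on that all these conditions hold.

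\emph{The contact condition.} Both sides of~\eqref{eqn:contact} are skew-symmetric. They equal $-2\omega$ on $\check\g$ and $-2\tau$ on $(e_0,b)$, and vanish on all other pairs of summands of~\eqref{eqn:tensors}. So~\eqref{eqn:contact} holds.

\emph{Normality.} We have $N(\xi,\cdot)=0$, since $\xi$ is central and $\phi\xi=0$. Also $N(b,e_0)=-[e_0,b]-[b,e_0]=0$. For $x,y\in\check\g$,
\[N(b,x)=\check DJx-J\check Dx=0,\qquad N(e_0,x)=-\check Dx-J\check DJx=0,\]
and
\begin{multline*}
N(x,y)=N_J(x,y)-2\bigl(\omega(Jx,Jy)-\omega(x,y)\bigr)\xi\\
-\tau\bigl(\sigma(Jx,Jy)-\sigma(x,y)\bigr)b+\tau\bigl(\sigma(Jx,y)+\sigma(x,Jy)\bigr)e_0.
\end{multline*}
The last three terms vanish because $\omega$ and $\sigma=-2\omega_S$ are $J$-invariant. Hence $N=0$ if and only if $N_J=0$.

Finally, $\g$ is a central extension of $\check\g$, so one is nilpotent if and only if the other is.
\end{proof}

\begin{remark}
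The Lie algebra $\check\g\cong\g/\Span{b,\xi}$ is the \emph{K\"ahler reduction} of~\cite{CRS}. By~\eqref{eqn:tensors}, the projection $\g\to\check\g$ is a pseudo-Riemannian submersion; by~\eqref{eqn:bracket}, we have $d\eta=2\omega$ and $db^\flat=\check D\omega$ on $\g$.

By Proposition~\ref{prop:moment}, the Sasaki reduction $\mu^{-1}(0)/\{\exp tb\}$ has Lie algebra $\g/\Span{b}\cong\check\g\oplus\Span{\xi}$. The checks of~\eqref{eqn:contact} and~\eqref{eqn:normal} above, with the terms in $b$ and $e_0$ deleted, show that the induced structure is Sasaki. Its quotient by $\xi$ is $\check\g$.
\end{remark}

\section{Classification in dimensions $5$ and $7$}
In this section we solve equation~\eqref{eqn:quadratic} in the cases treated in~\cite{CRS}. We begin with three facts that hold in every dimension.

\begin{lemma}\label{lemma:tools}
In the situation of Theorem~\ref{thm:main}:
\begin{enumerate}
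\item up to $\mathcal D$-homothety and the sign of $e_0$, we have $h\in\{0,2\}$;
\item if $K$ is a skew-symmetric derivation of $\check\g$ commuting with $J$ and $\check D$, then $\check D$ and $\check D-K$ give isometric Sasaki Lie algebras;
\item $P=hS-2S^2$ is nilpotent, so every eigenvalue of $S$ is $0$ or $h/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Given $c\neq0$, apply the $\mathcal D$-homothety of ratio $c^{-2}$ and replace $e_0$ with $ce_0$. This multiplies $\check D$ and $h$ by $c$.

2. Taking adjoints shows that $K$ commutes with $\check D^*$, hence with $S$. By~\eqref{eqn:action}, $K\omega=0=K\sigma$. So $K$, extended by zero on $b$ and $\xi$, is a derivation of $\g$ to which Lemma~\ref{lemma:isometry} applies.

3. Since $P=[S,A]$ commutes with $S$, every power $P^k=[S,AP^{k-1}]$, $k\geq1$, has trace zero.
\end{proof}

The next statement is \cite[Corollary~5.6]{CRS}.

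\begin{proposition}\label{prop:diagonalizable}
Suppose that $S$ is a derivation and is diagonalizable over $\C$. Then $\check\g=\check\g_0\ltimes\check\g_1$, where the factors are orthogonal and $J$-invariant and $\check\g_1$ is abelian, with $\check\g_1=0$ if $h=0$. Up to isometry, $\check D$ is $h/2$ times the projection onto $\check\g_1$.
\end{proposition}
\begin{proof}
The endomorphism $P=[S,A]$ is diagonalizable and nilpotent, hence zero. Lemma~\ref{lemma:tools}(2) with $K=A$ reduces us to $\check D=S$. Let $\check\g_0$ be the kernel of $S$ and $\check\g_1$ its image. If $h=0$, then $S=0$. Otherwise, $\check\g_0$ and $\check\g_1$ are the eigenspaces for $0$ and $h/2$ of a symmetric derivation commuting with $J$. So they are orthogonal and $J$-invariant, and they grade $\check\g$; in particular $[\check\g_1,\check\g_1]=0$, because $h$ is not an eigenvalue.
\end{proof}

When $\check\g$ has dimension $4$, we call an orthonormal basis \emph{adapted} if, for signs $\eps$ and $\delta$,
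\[g(e_1,e_1)=\eps,\qquad g(e_3,e_3)=\delta\eps,\qquad e_2=\eps Je_1,\qquad e_4=\eps Je_3.\]
Then $\omega=-e^{12}-\delta e^{34}$, where $e^{jk}=e^j\wedge e^k$. In dimension $2$ we omit $e_3$ and $e_4$.

\begin{proposition}\label{prop:jordan}
Suppose that $\check\g$ is abelian of dimension $4$, $h\in\{0,2\}$, and $S$ is not diagonalizable over $\C$. Up to isometry, there is an adapted basis with $\delta=-1$ such that $\check D$ acts on both $\Span{e_1,e_3}$ and $\Span{e_2,e_4}$ by the matrix
\begin{equation}\label{eqn:jordan}
\begin{pmatrix}t+\frac12&a-\frac12\\[2pt] a+\frac12&t-\frac12\end{pmatrix},\qquad (h,t,a)\in\{(0,0,0),\ (2,0,-1),\ (2,1,1)\}.
\end{equation}
\end{proposition}
\begin{proof}
View $\check\g$ as a two-dimensional complex vector space with $i=J$, and let $\langle\,,\rangle$ be the Hermitian form with real part $g$. By Lemma~\ref{lemma:tools}(3), $S=tI+M$, where $t\in\{0,h/2\}$ and $M$ is self-adjoint with $M\neq0=M^2$.

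Choose $v$ with $\langle Mv,v\rangle=\eps=\pm1$. The vector $u=Mv$ is null and $Mu=0$. Adding a real multiple of $u$ to $v$, we make $v$ null as well. In the basis $u,v$, the skew-adjoint map $A$ and the map $M$ satisfy
\[A=\begin{pmatrix}a+i\kappa&i\nu\\ i\rho&-a+i\kappa\end{pmatrix},\qquad
M=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
[M,A]=\begin{pmatrix}i\rho&-2a\\0&-i\rho\end{pmatrix},\]
with $a,\kappa,\nu,\rho$ real. Equation~\eqref{eqn:quadratic} reads $[M,A]=(h-4t)M$, that is, $\rho=0$ and $a=2t-h/2$. This gives the three triples in~\eqref{eqn:jordan}.

If $a\neq0$, replacing $v$ with $v-\frac{i\nu}{2a}u$ preserves our normalizations and makes $\nu=0$. So we may assume $a\nu=0$. Then $K=i\kappa I+i\nu M$ commutes with $\check D$, and we subtract it by Lemma~\ref{lemma:tools}(2). This leaves
\[\check Du=(t+a)u,\qquad \check Dv=u+(t-a)v,\]
which is~\eqref{eqn:jordan} in the adapted basis determined by $e_1=(u+v)/\sqrt2$ and $e_3=(u-v)/\sqrt2$.
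\end{proof}

It remains to write down the Lie algebras, which we do by listing $(de^1,de^2,\dotsc)$. If $\check\g$ is abelian with basis $e_1,\dotsc,e_m$, set $e_{m+1}=b$, $e_{m+2}=\xi$, $e_{m+3}=e_0$. Then~\eqref{eqn:bracket} becomes
\begin{equation}\label{eqn:structure}
\begin{aligned}
de^j&=(e^j\circ\check D)\wedge e^{m+3}\quad(j\leq m),&\qquad de^{m+1}&=-2\tau\omega_S+h\,e^{m+1}\wedge e^{m+3},\\
de^{m+2}&=2\omega-2\tau\,e^{m+1}\wedge e^{m+3},& de^{m+3}&=0.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:5}
Up to isometry and $\mathcal D$-homothety, the $\z$-standard Sasaki Lie algebras of dimension $5$ are
\begin{gather*}
(0,0,0,-2e^{12}-2\tau e^{35},0),\\
(0,0,2e^{35},-2e^{12}-2\tau e^{35},0),\\
(e^{15},e^{25},2\tau e^{12}+2e^{35},-2e^{12}-2\tau e^{35},0),
\end{gather*}
with $g=\operatorname{diag}(\eps,\eps,\tau,1,\tau)$, $\xi=e_4$ and $\Phi=-e^{12}-\tau e^{35}$, where $\eps,\tau\in\{\pm1\}$.
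\end{theorem}
\begin{proof}
Being nilpotent of dimension $2$, $\check\g$ is abelian. Being self-adjoint on a complex line, $S$ is a real scalar. By Lemma~\ref{lemma:tools}(1) and Proposition~\ref{prop:diagonalizable}, we may assume that $(h,\check D)$ is $(0,0)$, $(2,0)$ or $(2,I)$. Each of these satisfies the hypotheses of Theorem~\ref{thm:main}, and~\eqref{eqn:structure} in an adapted basis gives the list.
\end{proof}

The seven-dimensional list is given in Table~\ref{table:7}, with rows numbered as in \cite[Table~1]{CRS}. Where a row has two numbers, the first corresponds to $\delta=1$ and the second to $\delta=-1$.

\begin{table}[ht]
\centering
\caption{Dimension $7$, abelian K\"ahler reduction. In every row $de^6=-2e^{12}-2\delta e^{34}-2\tau e^{57}$ and $de^7=0$; we write $\psi=e^{12}-e^{14}+e^{23}+e^{34}$.\label{table:7}}
\smallskip
{\footnotesize\renewcommand{\arraystretch}{1.4}
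\begin{tabular}{l >{$}c<{$} >{$}c<{$} >{$}c<{$}}
\toprule
n. & \delta & de^1,\ de^2,\ de^3,\ de^4 & de^5\\
\midrule
1, 5 & \pm1 & 0,\ 0,\ 0,\ 0 & 0\\
2, 6 & \pm1 & 0,\ 0,\ 0,\ 0 & 2e^{57}\\
3, 7 & \pm1 & 0,\ 0,\ e^{37},\ e^{47} & 2\tau\delta e^{34}+2e^{57}\\
4, 8 & \pm1 & e^{17},\ e^{27},\ e^{37},\ e^{47} & 2\tau(e^{12}+\delta e^{34})+2e^{57}\\
9 & -1 & \frac12e^{17}-\frac12e^{37},\ \frac12e^{27}-\frac12e^{47},\ \frac12e^{17}-\frac12e^{37},\ \frac12e^{27}-\frac12e^{47} & \tau\psi\\
10 & -1 & \frac12e^{17}-\frac32e^{37},\ \frac12e^{27}-\frac32e^{47},\ -\frac12e^{17}-\frac12e^{37},\ -\frac12e^{27}-\frac12e^{47} & \tau\psi+2e^{57}\\
11 & -1 & \frac32e^{17}+\frac12e^{37},\ \frac32e^{27}+\frac12e^{47},\ \frac32e^{17}+\frac12e^{37},\ \frac32e^{27}+\frac12e^{47} & \tau\psi+2\tau(e^{12}-e^{34})+2e^{57}\\
\bottomrule
\end{tabular}}
\end{table}

\begin{theorem}\label{thm:7}
Up to isometry and $\mathcal D$-homothety, the $\z$-standard Sasaki Lie algebras of dimension $7$ with abelian K\"ahler reduction are those of Table~\ref{table:7}, with
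\[g=\operatorname{diag}(\eps,\eps,\delta\eps,\delta\eps,\tau,1,\tau),\qquad \xi=e_6,\qquad \eta=e^6,\qquad 2\Phi=de^6,\]
where $\eps,\tau\in\{\pm1\}$.
\end{theorem}
\begin{proof}
We may assume $h\in\{0,2\}$. Since $\check\g$ is abelian, $S$ is a derivation. If it is diagonalizable over $\C$, Proposition~\ref{prop:diagonalizable} leaves four cases: either $h=0$ and $\check D=0$, or $h=2$ and, in a suitable adapted basis, $\check D$ is the orthogonal projection onto $0$, $\Span{e_3,e_4}$ or $\check\g$. By~\eqref{eqn:structure}, these give rows 1--8.

Otherwise we may assume that $\check D$ is given by~\eqref{eqn:jordan}. Its symmetric part is obtained by setting $a=0$ in the matrix, so
\[-2\omega_S=2t(e^{12}-e^{34})+(e^1-e^3)\wedge(e^2-e^4)=2t(e^{12}-e^{34})+\psi,\]
and~\eqref{eqn:structure} gives rows 9--11. All these derivations satisfy the hypotheses of Theorem~\ref{thm:main}, so every row occurs.
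\end{proof}

\begin{remark}
Rows 9--11 of \cite[Table~1]{CRS} depend on a real parameter $\lambda$, and ours are the case $\lambda=0$. Thus Theorem~\ref{thm:7} implies \cite[Theorem~5.8]{CRS}. In our notation, the parameter adds $-\eps\lambda J(I+2M)$ to $\check D$. This only changes $\kappa$ and $\nu$ in the proof of Proposition~\ref{prop:jordan}, so every value of $\lambda$ gives a Sasaki Lie algebra isometric to the one with $\lambda=0$.
\end{remark}

\end{document}
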